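# Viscosity limits for zeroth order operators: a short proof by Fourier series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be an analytic pseudodifferential operator of order zero on a torus, admitting an escape function. Galkowski and Zworski proved that the eigenvalues of $P+i\nu\Delta$ near $0$ converge, as $\nu\to0+$, to the resonances of $P$. Their proof rests on a Helffer–Sjöstrand theory of deformed FBI transforms. We give a short proof of their two main theorems. We choose the escape function so that its quantization $A$ is a band matrix in the Fourier basis. Cauchy's inequality then shows that conjugation by $e^{\theta A}$ is given by a convergent power series, and one energy estimate controls the limit $\nu\to0+$.

## 1. Introduction

### 1.1. The theorem

Let $\mathbb T^n=\mathbb R^n/2\pi\mathbb Z^n$, and let $S^\mu=S^\mu_{1,0}$ be the usual symbol class. We use the standard quantization
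$$\operatorname{Op}(b)e^{ix\cdot\xi}=b(x,\xi)e^{ix\cdot\xi},\qquad \xi\in\mathbb Z^n,$$
and the bracket $\{b,b'\}=\partial_\xi b\cdot\partial_xb'-\partial_xb\cdot\partial_\xi b'$. A symbol is *analytic of order $\mu$* if, for some $a_0>0$, it extends holomorphically to
$$\{|\operatorname{Im}z|<a_0,\ |\operatorname{Im}\zeta|<a_0\langle\operatorname{Re}\zeta\rangle\}$$
and is $O(\langle\operatorname{Re}\zeta\rangle^\mu)$ there. For $s\in\mathbb R$, let $\mathscr A_s$ be the Hilbert space of formal Fourier series with $\sum e^{2s|\xi|}|\hat u(\xi)|^2<\infty$.

We assume:

**(H1)** $P=\operatorname{Op}(p)$, where $p$ is analytic of order $0$ and $\operatorname{Im}p\in S^{-1}$. Put $p_0=\operatorname{Re}p$.

**(H2)** There are a real $G\in S^1$ and $c>0$ such that $\{p_0,G\}\ge c$ wherever $|p_0|\le c$ and $|\xi|\ge1/c$.

The condition on $\operatorname{Im}p$ is automatic if $P=P^*$. We do not assume that $G$ is analytic, or that $p$ or $G$ is classical.

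**Theorem** (Galkowski–Zworski [GZ, Theorems 1 and 2]). *There are $\omega_0,\omega_1,\delta>0$ and a Hilbert space $\mathcal X$, with continuous inclusions $\mathscr A_\delta\subset\mathcal X\subset\mathscr A_{-\delta}$, such that the following hold in*
$$U=\{\omega\in\mathbb C:\ |\operatorname{Re}\omega|<\omega_0,\ \operatorname{Im}\omega>-\omega_1\}.$$

**(a)** *The operator $P-\omega:\mathcal X\to\mathcal X$ is Fredholm, and its inverse is meromorphic with poles of finite rank. Let $\mathscr R(P)$ be the set of these poles, the resonances. The multiplicity of a resonance is the rank of the residue.*

**(b)** *Let $\mathcal D\Subset U$ be an open disc with no resonance on its boundary. For all small $\nu>0$, the number of $L^2$ eigenvalues of $P+i\nu\Delta$ in $\mathcal D$, counted with algebraic multiplicity, equals the total multiplicity of the resonances in $\mathcal D$. Thus*
$$\operatorname{spec}_{L^2}(P+i\nu\Delta)\longrightarrow\mathscr R(P),\qquad \nu\to0+,$$
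*uniformly on compact subsets of $U$ and with multiplicities.*

**(c)** *If $P=P^*$, then $\mathscr R(P)\subset\{\operatorname{Im}\omega\le0\}$ and $\mathscr R(P)\cap\mathbb R=\operatorname{spec}_{\mathrm{pp},L^2}(P)\cap U$, with multiplicities.*

**On the hypotheses.** These are the hypotheses used in [GZ], to whose arXiv version our section numbers refer.

* Self-adjointness is implicit in the statements of [GZ]; see §7.6 and Appendix B.2 there. We need it only for (c).
* The fixed parameter $h$ in [GZ] replaces $p(x,\xi)$ by $p(x,h\xi)$. This preserves (H1) and (H2).
* The escape condition is written in [GZ] as $\{p,G\}>0$ on $\{p=0,\ |\xi|>C\}$, and is used in §7.2 in the uniform form (H2). For homogeneous symbols the two forms are equivalent by compactness. In general the uniform reading is needed. For example, $p=\langle\xi\rangle^{-2}$ has no zeros, but the eigenvalues $\langle\xi\rangle^{-2}-i\nu|\xi|^2$ accumulate on the whole negative imaginary axis.

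### 1.2. Earlier work and what is new

To my knowledge, [GZ] contains the only previous proof. Following Helffer and Sjöstrand [HS], it deforms an FBI transform into complex phase space. It then constructs a parametrix for the associated Bergman projector by almost analytic eikonal and transport equations, and derives a Toeplitz calculus. This takes §§2–6 and Appendix A of [GZ], and the spectral argument follows in §7. Appendix B describes the resonances by complex scaling in the special case where $G$ is linear in $\xi$.

Wang [W] subsequently proved a linear rate of convergence. Frantz and Wrochna [FW] study the viscous evolution. Jézéquel and Wang [JW] treat a related boundary value problem by deforming the physical domain.

**What is new here is the proof.** Lemmas 1–3 below replace the whole FBI construction. The main point is Lemma 2: commuting with a band matrix is an exact finite difference operation on symbols, so iterated commutators can be bounded by Cauchy's inequality, with no remainder terms. The spectral argument then reduces to one energy estimate and one resolvent identity (Lemmas 4 and 5). Section 6, which is not needed for the theorem, proves two extensions stated as remarks in [GZ]: other viscosity operators, and smoothness of the spectral projections in $\nu$.

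Several ideas are borrowed.

* Analytic deformation, and the identification of poles through analytic vectors, go back to Aguilar, Balslev and Combes [AC, BC].
* Colin de Verdière and Saint-Raymond [CS, C] used $\operatorname{Op}(G)$ as a conjugate operator for $P$ in the sense of Mourre.
* Engelmann, Møller and Rasmussen [EMR] showed abstractly that a Mourre estimate and factorial commutator bounds move the essential spectrum off the real axis. The bounds are a hypothesis in their abstract theorem.
* Adding a compact term to obtain uniform invertibility is the device of [DZ, GZ].
* Estimating $k$ operations on a scale shrunk in $k$ equal steps is Ovsyannikov's classical method.

No result of these papers is used in the proof.

### 1.3. Tools

Besides elementary Hilbert space theory, we use three textbook facts. See [H, §18.1] for the first two and [RS, §VI.5] for the third.

1. *Calculus.* Operators in $\operatorname{Op}S^\mu$ map $H^{s+\mu}\to H^s$. Modulo lower order terms, $\operatorname{Op}(b)\operatorname{Op}(b')$, $\operatorname{Op}(b)^*$ and $i[\operatorname{Op}(b),\operatorname{Op}(b')]$ have symbols $bb'$, $\bar b$ and $\{b,b'\}$.

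2. *Gårding's inequality.* If $b\in S^\mu$, $\mu\ge0$, and $\operatorname{Re}b\ge c|\xi|^\mu$ for large $|\xi|$ with $c>0$, then
$$\operatorname{Re}\langle\operatorname{Op}(b)u,u\rangle\ge\tfrac c2\|u\|_{H^{\mu/2}}^2-C\|u\|_{H^{-1}}^2.$$

3. *Analytic Fredholm theorem.* Let $F(\omega)$ be a holomorphic family of compact operators on a connected open set. If $I-F(\omega)$ is invertible at one point, its inverse is meromorphic with poles of finite rank.

Unmarked norms are $L^2$ norms, and $\operatorname{Re}B=(B+B^*)/2$. We write $D=-i\partial_x$, and $e_m$ for multiplication by $e^{im\cdot x}$. Constants $C$ may change from line to line.

## 2. The commutator bound

Let $b=\sum_m e^{im\cdot x}b_m(\xi)$ be analytic of order $\mu$. Shifting the contour in $x$ gives $a>0$ and $0<\rho\le1/8$ such that, for every $\xi\in\mathbb R^n$,
$$|b_m|\le Ce^{-a|m|}\langle\xi\rangle^\mu\quad\text{on}\quad\Omega_\xi=\{\zeta\in\mathbb C^n:|\zeta-\xi|<\rho\langle\xi\rangle\}.\tag{1}$$
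The operator $\operatorname{Op}(b)=\sum_m e_mb_m(D)$ is a sum of weighted shifts of the Fourier basis. For any weighted shift,
$$\|e_mf(D)\|_{H^{s+\mu}\to H^s}\le(1+|m|)^{|s|}\sup_{\xi\in\mathbb Z^n}\langle\xi\rangle^{-\mu}|f(\xi)|.\tag{2}$$

**Lemma 1.** *In (H2) we may take $G=\sum_{|l|\le L}e^{il\cdot x}g_l(\xi)$, with $L\geq1$, where each $g_l$ extends holomorphically to every $\Omega_\xi$ and*
$$|g_l|\le C\langle\xi\rangle,\qquad|\nabla g_l|\le C\qquad\text{on }\Omega_\xi.\tag{3}$$

*Proof.* After decreasing $c$, condition (H2) survives any real perturbation of $G$ that is small in the seminorm $\sup(\langle\xi\rangle^{-1}|\partial_xG|+|\partial_\xi G|)$. The Fourier series of $G$ converges in this seminorm, so we may truncate it. Replace each of its finitely many coefficients $g\in S^1(\mathbb R^n)$ by
$$g^\varepsilon(\xi)=\int_{\mathbb R^n}g(\xi+\varepsilon\langle\xi\rangle w)\,e^{-\pi|w|^2}\,dw.$$
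This keeps $G$ real. The gradient of $g$ is bounded, and
$$|\nabla g(\eta)-\nabla g(\xi)|\le C|\eta-\xi|/\langle\xi\rangle .$$
(Use the mean value theorem if $|\eta-\xi|\le\langle\xi\rangle/2$, and boundedness otherwise.) Hence $|g^\varepsilon-g|\le C\varepsilon\langle\xi\rangle$ and $|\nabla g^\varepsilon-\nabla g|\le C\varepsilon$. Fix $\varepsilon$ small enough to preserve (H2).

For real $z$, a change of variables gives
$$g^\varepsilon(\xi+\langle\xi\rangle z)=\frac1{\varepsilon^n\lambda^{n/2}}\int g(\xi+\langle\xi\rangle w)\exp\Big(-\frac{\pi(w-z)\cdot(w-z)}{\varepsilon^2\lambda}\Big)\,dw,$$
where $\lambda=1+2z\cdot\xi/\langle\xi\rangle+z\cdot z$. For complex $|z|<1/4$ we have $|\lambda-1|\le9/16$, so $\operatorname{Re}\lambda^{-1}\ge1/2$. The right side is therefore holomorphic in this ball and bounded by $C_\varepsilon\langle\xi\rangle$. Cauchy's inequality gives (3) and $g^\varepsilon\in S^1$. ∎

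From now on,
$$A=\operatorname{Op}(G)=\sum_{|l|\le L}e_lg_l(D),\qquad\operatorname{ad}B=[B,A].$$

**Lemma 2.** *Let $B=\operatorname{Op}(b)$, with $b$ analytic of order $\mu\ge0$. There is $C_0$ such that, for every $s\in\mathbb R$,*
$$\|\operatorname{ad}^kB\|_{H^{s+\mu}\to H^s}\le C_sC_0^k\,k!,\qquad k\ge0.$$

*Proof.* The case $k=0$ follows from (1) and (2), so let $k\ge1$. The commutator of two weighted shifts is a weighted shift:
$$[e_mf(D),e_lg(D)]=e_{m+l}\big(g(D)f(D+l)-g(D+m)f(D)\big).$$
Hence $\operatorname{ad}^kB$ is the sum, over $m\in\mathbb Z^n$ and $|l_1|,\dots,|l_k|\le L$, of the operators $e_{m_k}f_k(D)$. Here $m_j=m+l_1+\dots+l_j$, $f_0=b_m$, and
$$f_j(\zeta)=g_{l_j}(\zeta)f_{j-1}(\zeta+l_j)-g_{l_j}(\zeta+m_{j-1})f_{j-1}(\zeta).\tag{4}$$
Put $d=|m|+kL$, so that $|m_j|\le d$. We claim that
$$|f_k(\xi)|\le Ce^{-a|m|}(Cd)^{k+\mu}\langle\xi\rangle^\mu,\qquad \xi\in\mathbb Z^n,\tag{5}$$
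with $C$ independent of $k,m,l_j,\xi$. Fix $\xi$, and let $r=\rho\langle\xi\rangle$ be the radius of $\Omega_\xi$.

*Case $r\le4d$.* By (4), $f_k(\xi)$ is a sum of $2^k$ terms. Up to sign, each is a product of $k$ values of the $g_l$ and one value of $b_m$. These values are taken at real points $\eta$ with $|\eta-\xi|\le d$, hence with $\langle\eta\rangle\le Cd$. So (1) and (3) give (5).

*Case $r>4d$.* For $0\le j\le k$ put
$$V_j=\{\zeta\in\mathbb C^n:|\zeta-\xi|\le\tfrac r2(1-j/k)\},\qquad F_j=\sup_{V_j}|f_j|.$$
Let $j\geq1$ and $\zeta\in V_j$. Then $\zeta+m_{j-1}\in\Omega_\xi$. Since $L<r/(4k)$, each point of the segment $[\zeta,\zeta+l_j]$ is the centre of a ball of radius $r/(4k)$ contained in $V_{j-1}$. By induction, (4) therefore defines $f_j$ holomorphically near $V_j$. Cauchy's inequality and (3) give
$$|f_{j-1}(\zeta+l_j)-f_{j-1}(\zeta)|\le\frac{4kL}{r}F_{j-1},\qquad|g_{l_j}(\zeta+m_{j-1})-g_{l_j}(\zeta)|\le Cd.$$
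Adding and subtracting $g_{l_j}(\zeta)f_{j-1}(\zeta)$ in (4), we obtain
$$F_j\le\Big(C\langle\xi\rangle\frac{4kL}{\rho\langle\xi\rangle}+Cd\Big)F_{j-1}\le C'd\,F_{j-1}.$$
Since $V_k=\{\xi\}$ and $F_0\le Ce^{-a|m|}\langle\xi\rangle^\mu$, this proves (5).

There are at most $C^k$ choices of $l_1,\dots,l_k$. By (2) and (5),
$$\|\operatorname{ad}^kB\|_{H^{s+\mu}\to H^s}\le C^{k+1}\sum_me^{-a|m|}(1+d)^{|s|+\mu}d^k.$$
Finally, $d^k\le(3/a)^kk!\,e^{ad/3}$ and $(1+d)^{|s|+\mu}\le C_se^{ad/3}$. The sum is thus at most
$$C_s\big(3a^{-1}e^{2aL/3}\big)^k\,k!\sum_me^{-a|m|/3}.\qquad∎$$

For small $\theta>0$ we can now define
$$B_\theta=\sum_{k\ge0}\frac{\theta^k}{k!}\operatorname{ad}^kB.$$
The series converges in $\mathcal L(H^{s+\mu},H^s)$ for every $s$, and in each of these norms
$$B_\theta=B+\theta[B,A]+O(\theta^2).\tag{6}$$
We use this for $B=P$ and $B=\Delta$.

## 3. The space $\mathcal X$

Fix $0<\delta<a$, where $a$ is the constant in (1) for $p$. The norm of $e_m$ on $\mathscr A_s$ is at most $e^{|s||m|}$. Hence $P$ is bounded on $\mathscr A_{\pm\delta}$.

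**Lemma 3.** *For small $\theta>0$ and $|s|\le2\delta$, the series $e^{\pm\theta A}=\sum_k(\pm\theta A)^k/k!$ converge absolutely in $\mathcal L(\mathscr A_s,\mathscr A_{s-\delta})$. Moreover,*
$$e^{\mp\theta A}e^{\pm\theta A}u=u\qquad(u\in L^2),\tag{7}$$
$$Pe^{\theta A}u=e^{\theta A}P_\theta u\quad(u\in L^2),\qquad\Delta e^{\theta A}u=e^{\theta A}\Delta_\theta u\quad(u\in H^2).\tag{8}$$

*Proof.* For $0<\varepsilon\le\delta$ we have $\langle\xi\rangle e^{-\varepsilon|\xi|}\le C/\varepsilon$. So (3) gives $\|A\|_{\mathscr A_s\to\mathscr A_{s-\varepsilon}}\le C/\varepsilon$ for $|s|\le3\delta$. Applying this $k$ times with $\varepsilon=\delta/k$ gives
$$\|A^k\|_{\mathscr A_s\to\mathscr A_{s-\delta}}\le(Ck/\delta)^k\le(Ce/\delta)^kk!,\qquad |s|\le2\delta.$$
This proves convergence, and (7) follows by multiplying the series. For (8), apply the identity
$$BA^k=\sum_{j=0}^k\binom kjA^{k-j}\operatorname{ad}^jB$$
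to $u$, multiply by $\theta^k/k!$, and sum over $k$. On the right, the double series converges absolutely in $\mathscr A_{-\delta}$ by Lemma 2. On the left, we use that $P$ and $\Delta$ are continuous from $\mathscr A_{-\delta}$ to $\mathscr A_{-2\delta}$. ∎

By (7), $e^{\theta A}$ is injective on $L^2$. Define
$$\mathcal X=e^{\theta A}L^2,\qquad\|e^{\theta A}u\|_{\mathcal X}=\|u\|.$$
Lemma 3 gives continuous inclusions $\mathscr A_\delta\subset\mathcal X\subset\mathscr A_{-\delta}$. By (8), $P$ preserves $\mathcal X$, and *$P$ on $\mathcal X$ is unitarily equivalent to $P_\theta$ on $L^2$*.

Also by Lemma 3, $e^{-\theta A}\mathscr A_\delta$ contains $\mathscr A_{2\delta}$, so it is dense in $L^2$. Therefore
$$\operatorname{rank}\big(e^{\theta A}Ze^{-\theta A}:\mathscr A_\delta\to\mathscr A_{-\delta}\big)=\operatorname{rank}Z\qquad\text{for all }Z\in\mathcal L(L^2).\tag{9}$$

## 4. The energy estimate

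Let
$$T_\nu=P_\theta+i\nu\Delta_\theta,$$
acting on $L^2$, with domain $H^2$ if $\nu>0$ and $L^2$ if $\nu=0$.

**Lemma 4.** *For small $\theta>0$ there are $\omega_0,\omega_1>0$ and a compact operator $K$ on $L^2$ with the following property. For $0\le\nu\le\theta$ and $\omega\in U$, the inverse $E_\nu(\omega)=(T_\nu+K-\omega)^{-1}$ exists, and*
$$\|E_\nu(\omega)\|\le\frac C{2\omega_1+\operatorname{Im}\omega}.\tag{10}$$

*Proof.* The function $\{p_0,G\}$ is bounded. By (H2), we can choose $\kappa>0$ so that $\{p_0,G\}+\kappa p_0^2\ge c$ for all large $|\xi|$. With $\gamma=c/8$, Gårding's inequality gives
$$\operatorname{Re}\big(i[P,A]+\kappa(\operatorname{Re}P)P\big)\ge4\gamma-C\langle D\rangle^{-2}.$$
We use the multiplier
$$M=i+\kappa\theta\operatorname{Re}P,$$
which is invertible on $L^2$. By (6),
$$MP_\theta=iP+\theta\big(i[P,A]+\kappa(\operatorname{Re}P)P\big)+O(\theta^2).$$
By (H1), $\operatorname{Re}(iP)$ has order $-1$ and so is compact. Hence, for a compact self-adjoint $K_0$ independent of $\omega$,
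$$\operatorname{Re}\big(M(P_\theta-\omega)\big)+K_0\ge4\gamma\theta+\operatorname{Im}\omega-\kappa\theta\|P\|\,|\operatorname{Re}\omega|-C\theta^2.\tag{11}$$

Again by (6), $iM\Delta_\theta=-\Delta+O(\theta)$ in $\mathcal L(H^1,H^{-1})$. For small $\theta$, $0\le\nu\le\theta$ and $u\in H^2$, this gives
$$\operatorname{Re}\langle i\nu M\Delta_\theta u,u\rangle\ge\nu\big(\|\nabla u\|^2-C\theta\|u\|_{H^1}^2\big)\ge-C\theta^2\|u\|^2.\tag{12}$$

Take $\omega_0$ with $\kappa\|P\|\omega_0\le\gamma$, and $\theta$ with $2C\theta\le\gamma$. Put $\omega_1=\gamma\theta$ and $K=M^{-1}K_0$. Adding (11) and (12), we get, on the domain of $T_\nu$,
$$\operatorname{Re}\langle M(T_\nu+K-\omega)u,u\rangle\ge(2\omega_1+\operatorname{Im}\omega)\|u\|^2.\tag{13}$$

For $\nu=0$, invertibility follows from the Lax–Milgram lemma. For $\nu>0$, note that $1-\Delta_\theta:H^2\to L^2$ is invertible for small $\theta$, by (6). The operator $T_\nu+K-\omega:H^2\to L^2$ is a compact perturbation of $-i\nu(1-\Delta_\theta)$, so it is Fredholm of index zero. It is injective by (13), hence invertible. In both cases (13) gives (10). ∎

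## 5. Proof of the theorem

Fix $\theta$ for which Lemmas 3 and 4 hold.

**Part (a).** For $0\le\nu\le\theta$ and $\omega\in U$,
$$T_\nu-\omega=(T_\nu+K-\omega)\big(I-E_\nu(\omega)K\big).$$
Thus $T_\nu-\omega$ is Fredholm. By (10), the last factor is invertible when $\operatorname{Im}\omega$ is large. The analytic Fredholm theorem shows that
$$R_\nu(\omega):=(T_\nu-\omega)^{-1}=E_\nu+(I-E_\nu K)^{-1}E_\nu KE_\nu\tag{14}$$
is meromorphic in $U$ with poles of finite rank. Since $T_0=P_\theta$ is unitarily equivalent to $P$ on $\mathcal X$, this proves (a).

The next lemma relates $R_\nu$ to the $L^2$ resolvent of the original operator. That resolvent exists for $\operatorname{Im}\omega>\|P\|$, by a Neumann series.

**Lemma 5.** *For $0\le\nu\le\theta$ and $\omega\in U$ with $\operatorname{Im}\omega$ large,*
$$(P+i\nu\Delta-\omega)^{-1}=e^{\theta A}R_\nu(\omega)e^{-\theta A}\quad\text{as maps }\mathscr A_\delta\to\mathscr A_{-\delta}.\tag{15}$$

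*Proof.* Apply both sides to $f\in\mathscr A_\delta$. By (7) and (8), both results solve $(P+i\nu\Delta-\omega)u=f$. Their difference $w\in\mathscr A_{-\delta}$ satisfies
$$(\omega+i\nu|\xi|^2)\hat w(\xi)=\widehat{Pw}(\xi).$$
Hence $\operatorname{Im}\omega\,\|w\|_{\mathscr A_{-\delta}}\le\|Pw\|_{\mathscr A_{-\delta}}\le C\|w\|_{\mathscr A_{-\delta}}$. So $w=0$ when $\operatorname{Im}\omega>C$. ∎

Taking $\nu=0$ and using (9), we see that the resonances are the poles of the continuation of $(P-\omega)^{-1}:\mathscr A_\delta\to\mathscr A_{-\delta}$ from $\operatorname{Im}\omega\gg1$, with the same multiplicities. In particular, they do not depend on our choices.

**Part (b).** Fix $\omega\in U$ and put $W=T_0+K-\omega=E_0^{-1}$. For $\phi\in H^2$,
$$(E_\nu-E_0)W\phi=-i\nu E_\nu\Delta_\theta\phi,\qquad(E_\nu^*-E_0^*)W^*\phi=i\nu E_\nu^*\Delta_\theta^*\phi,$$
where $\Delta_\theta^*:H^2\to L^2$ is the adjoint of $\Delta_\theta:L^2\to H^{-2}$. The spaces $WH^2$ and $W^*H^2$ are dense in $L^2$. By (10), it follows that $E_\nu\to E_0$ and $E_\nu^*\to E_0^*$ strongly. Since $K$ is compact,
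$$E_\nu K\to E_0K,\qquad KE_\nu\to KE_0\qquad\text{in norm}.$$
The convergence is locally uniform in $\omega$, because these families are holomorphic and uniformly bounded.

On $\partial\mathcal D$ the operator $I-E_0K$ is invertible, hence so is $I-E_\nu K$ for small $\nu$. The first term on the right of (14) is holomorphic in $U$, and the second converges in norm, uniformly on $\partial\mathcal D$. So the Riesz projections
$$\Pi_\nu=-\frac1{2\pi i}\oint_{\partial\mathcal D}R_\nu(\omega)\,d\omega$$
converge in norm to $\Pi_0$. Projections at distance less than $1$ have equal rank. Thus, for small $\nu$, $\operatorname{rank}\Pi_\nu=\operatorname{rank}\Pi_0$, which is the total multiplicity of the resonances in $\mathcal D$.

For $\nu>0$ the operator $P+i\nu\Delta$ has compact resolvent on $L^2$. Both sides of (15) are then meromorphic in $U$, so (15) holds throughout $U$. By (9), the two resolvents have the same poles. Integrating over $\partial\mathcal D$, we find that the Riesz projection of $P+i\nu\Delta$ for $\mathcal D$ equals $e^{\theta A}\Pi_\nu e^{-\theta A}$ on the dense subspace $\mathscr A_\delta\subset L^2$. By (9), its rank is $\operatorname{rank}\Pi_\nu$. This proves (b).

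**Part (c).** Let $P=P^*$ and $\nu=0$. The left side of (15) is holomorphic for $\operatorname{Im}\omega>0$, so (15) holds on $U\cap\{\operatorname{Im}\omega>0\}$. Applying (9) to Laurent coefficients shows that $R_0$ has no poles there.

For $\lambda\in U\cap\mathbb R$, the spectral theorem gives
$$-i\varepsilon(P-\lambda-i\varepsilon)^{-1}\longrightarrow\mathbf 1_{\{\lambda\}}(P)\quad\text{strongly as }\varepsilon\to0+.$$
By (15) and (9), $R_0$ therefore has at most a simple pole at $\lambda$, and
$$-e^{\theta A}\big(\operatorname{Res}_\lambda R_0\big)e^{-\theta A}=\mathbf 1_{\{\lambda\}}(P)\quad\text{on }\mathscr A_\delta.$$
The rank of the residue is thus $\dim\ker_{L^2}(P-\lambda)$. This proves (c) and completes the proof of the theorem. ∎

## 6. Two complements

**Proposition 6** (other viscosities). *Let $Q=\operatorname{Op}(q)$, where $q$ is analytic of order $\mu>0$ and $\operatorname{Re}q\ge c|\xi|^\mu$ for large $|\xi|$. Then the theorem holds with $P-i\nu Q$ in place of $P+i\nu\Delta$, with the same resonances in a possibly smaller $U$.*

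*Proof.* Adding a constant to $Q$ translates the eigenvalues by $O(\nu)$. By Gårding's inequality we may therefore assume $\operatorname{Re}\langle Qu,u\rangle\ge\frac c2\|u\|_{H^{\mu/2}}^2$. Then $Q:H^\mu\to L^2$ is invertible, by Lax–Milgram and elliptic regularity.

Replace $\Delta$ by $-Q$ and $H^{\pm2}$ by $H^{\pm\mu}$ throughout. Lemma 2 applies to $Q$, and so does the proof of Lemma 3 if $\delta$ is small. In Lemma 4, $Q_\theta:H^\mu\to L^2$ is invertible for small $\theta$. Also $-iMQ_\theta=Q+O(\theta)$ in $\mathcal L(H^{\mu/2},H^{-\mu/2})$, so the left side of (12) is nonnegative.

Only the uniqueness step in Lemma 5 needs a new argument. Write $B^\delta=e^{-2\delta|D|}Be^{2\delta|D|}$. This conjugation multiplies $b_m(\xi)$ by
$$e^{2\delta(|\xi|-|\xi+m|)}=1+O(\delta|m|e^{2\delta|m|}).$$
By (1) and (2), for small $\delta$ the operator $P^\delta$ is bounded on $L^2$, and $Q^\delta=Q+O(\delta)$ in $\mathcal L(H^{\mu/2},H^{-\mu/2})$. Fix $\delta$, before choosing $\theta$, so that $\operatorname{Re}Q^\delta\ge0$.

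Suppose $w\in\mathscr A_{-\delta}$ and $(P-i\nu Q-\omega)w=0$. Then $v=e^{-2\delta|D|}w$ is smooth and $(P^\delta-i\nu Q^\delta-\omega)v=0$. Pairing with $v$ and taking imaginary parts gives $\operatorname{Im}\omega\,\|v\|^2\le\|P^\delta\|\,\|v\|^2$. So $w=0$ for large $\operatorname{Im}\omega$. For $\nu>0$ this also shows that the $L^2$ resolvent exists there, since $P-i\nu Q-\omega:H^\mu\to L^2$ has index zero. ∎

**Proposition 7** (smoothness of projections). *If $\theta$ is small, then $\nu\mapsto\Pi_\nu\in\mathcal L(L^2)\simeq\mathcal L(\mathcal X)$ is $C^\infty$ on some interval $[0,\nu_0)$.*

*Proof.* The lower bound $-C\theta^2\|u\|^2$ in (12) also holds for complex $\nu$ in the sector
$$\Sigma=\{0<|\nu|<\theta,\ |\arg\nu|<\pi/4\},$$
since $\operatorname{Re}\nu\ge|\nu|/2$ there. So $E_\nu$ is holomorphic in $\nu\in\Sigma$ and satisfies (10). A small norm perturbation of $K$ only changes the constant in (10). We may thus assume $K=\chi K\chi$, where $\chi$ is the projection onto finitely many Fourier modes.

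By Lemma 2, $P_\theta$ is a limit of operators in $\operatorname{Op}S^0$, simultaneously in $\mathcal L(L^2)$ and $\mathcal L(H^s)$. Hence $\langle D\rangle^sP_\theta\langle D\rangle^{-s}-P_\theta$ is compact, and $W=P_\theta+K-\omega$ is Fredholm of index zero on every $H^s$. Since $W$ is invertible on $L^2$, it is injective for $s\ge0$ and has dense range for $s\le0$. So $E_0$ is bounded on every $H^s$, locally uniformly in $\omega$.

Iterating the identities
$$E_\nu=E_0-i\nu E_\nu\Delta_\theta E_0\quad\text{on }H^2,\qquad E_\nu=E_0-i\nu E_0\Delta_\theta E_\nu\quad\text{on }L^2$$
now shows that $E_\nu\chi$ and $\chi E_\nu$ have complete asymptotic expansions in powers of $\nu$. These hold in norm as $\nu\to0$ in $\Sigma$, uniformly on $\partial\mathcal D$. By (14), the holomorphic function $\Pi_\nu$ has such an expansion too. Cauchy's inequality on the discs $|\nu'-\nu|<\nu/2$ allows termwise differentiation for real $\nu>0$. So every derivative of $\Pi_\nu$ has a limit as $\nu\to0+$. ∎

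## References

[AC] J. Aguilar and J.-M. Combes, *A class of analytic perturbations for one-body Schrödinger Hamiltonians*, Comm. Math. Phys. 22 (1971).

[BC] E. Balslev and J.-M. Combes, *Spectral properties of many-body Schrödinger operators with dilatation-analytic interactions*, Comm. Math. Phys. 22 (1971).

[C] Y. Colin de Verdière, *Spectral theory of pseudodifferential operators of degree 0 and an application to forced linear waves*, Anal. PDE 13 (2020); arXiv:1804.03367.

[CS] Y. Colin de Verdière and L. Saint-Raymond, *Attractors for two-dimensional waves with homogeneous Hamiltonians of degree 0*, Comm. Pure Appl. Math. 73 (2020).

[DZ] S. Dyatlov and M. Zworski, *Stochastic stability of Pollicott–Ruelle resonances*, Nonlinearity 28 (2015); arXiv:1407.8531.

[EMR] M. Engelmann, J. S. Møller and M. G. Rasmussen, *Local spectral deformation*, arXiv:1508.03474.

[FW] N. Frantz and M. Wrochna, *Long-time evolution of forced waves in the low viscosity regime*, arXiv:2508.00189.

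[GZ] J. Galkowski and M. Zworski, *Viscosity limits for zeroth-order pseudodifferential operators*, Comm. Pure Appl. Math. 75 (2022); arXiv:1912.09840.

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators III*, Springer, 1985.

[HS] B. Helffer and J. Sjöstrand, *Résonances en limite semi-classique*, Mém. Soc. Math. France 24–25 (1986).

[JW] M. Jézéquel and J. Wang, *Stationary internal waves in a two-dimensional aquarium at low viscosity*, arXiv:2601.07391.

[RS] M. Reed and B. Simon, *Methods of Modern Mathematical Physics I: Functional Analysis*, Academic Press, 1980.

[W] J. Wang, *Dynamics of resonances for 0th order pseudodifferential operators*, arXiv:2006.11951.
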